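\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wn}[1]{\overset{#1}{\bigcirc}}
\newcommand{\gn}[1]{\overset{#1}{\otimes}}
\newcommand{\bn}[1]{\overset{#1}{\bullet}}
\newcommand{\xn}[1]{\overset{#1}{\times}}
\newcommand{\ed}{\mathbin{\text{---}}}
\newcommand{\sr}[4]{({#1}{#2}{#3}{#4})}

\begin{document}
\title[Serre presentations of Lie superalgebras]
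{A short proof of the Serre presentations of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of R.~B.~Zhang's theorem, which presents each finite dimensional simple contragredient Lie superalgebra by Serre type relations relative to an arbitrary Borel subalgebra. The relations are found one weight at a time, using only the roots and representation theory in rank one. Most higher order relations turn out to say that an isotropic simple root vector commutes with the simple root vectors of the root subsystem orthogonal to it.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{}
Serre's theorem \cite{S} and its extension by Gabber and Kac \cite{GK} define a semi-simple or symmetrisable Kac--Moody Lie algebra by relations involving two nodes of the Dynkin diagram at a time. For a Lie superalgebra such relations no longer suffice. Relations on three or four nodes appear, and they change with the Borel subalgebra.

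\subsubsection{}
Higher order relations were found for $\mathfrak{sl}_{m|n}$ in \cite{LS, FLV, Sch}. Yamane \cite{Y1, Y2} obtained presentations in finite and affine types, the second paper by means of odd reflections. Grozman and Leites \cite{GL} listed relations for all systems of simple roots, with the help of spectral sequences and a computer.

The theorem that concerns us is due to Zhang \cite[Theorems 3.10 and 3.11]{Z}. It states that the standard Serre relations and fourteen kinds of higher order relations define every finite dimensional simple contragredient Lie superalgebra, for every Borel subalgebra. His proof chooses a $\Z$-grading for each Dynkin diagram and identifies the graded components in turn. This requires the structure of generalised Verma modules, and of tensor squares that need not be semi-simple, over a Lie superalgebra of smaller rank.

Two later results are closely related. Angiono \cite{A} presented the Nichols algebras of diagonal type with finite root system, using Lusztig isomorphisms. Gorelik, Hinich and Serganova \cite{GHS} adapted the argument of \cite{GK} to show that the Chevalley relations of all reflected bases together are defining relations. To reach an explicit list in one base from their result, one must still follow the relations through the reflections.

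\subsubsection{}
In this paper we prove Zhang's theorem in full. We fix a weight $\mu$, impose all relations of lower weight, and ask what is still missing at $\mu$. Three observations give the answer.
\begin{itemize}
\item A missing relation is a lowest weight vector in a finite dimensional module for various subalgebras $\mathfrak{sl}_2$. This restricts $\mu$ severely (Lemma \ref{dominance}).
\item If $\mu$ is not a root, a missing relation is either standard or of the form $[e_t,e_\beta]$. Here $\alpha_t$ is an isotropic simple root, and $\beta$ is indecomposable among the positive roots orthogonal to $\alpha_t$. This accounts for eight of the fourteen kinds.
\item If $\mu$ is a root, then either it is the sum of the three simple roots of a triangle in the diagram, or it lies in the interior of a root string. Triangles account for four kinds, and root strings for the last two.
\end{itemize}
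No odd reflections, Casimir operators, Verma modules or induction on the rank are needed. Some inspection of root systems remains, since the theorem is itself a list, and it is written out below. We also verify that the listed relations hold, a calculation omitted in \cite{Z}.

\subsubsection{}
Several ingredients are borrowed. The space of missing relations is a weight space of the second homology of the positive nilpotent subalgebra, which is the viewpoint of \cite{LS, GL}, although we use no homological algebra. Lemma \ref{dominance} combines the anti-dominance argument familiar from \cite{GK} with $\Z$-gradings like those of \cite{Z}. The roots orthogonal to an isotropic root form the root system of the Duflo--Serganova reduction \cite{DS}. We do not know of an earlier use of that root system to find the relations.

\subsubsection{}
Section \ref{background} collects the facts about roots which we take from \cite{Kac1}. Section \ref{presentations} states the main theorem and reduces it to a key lemma. That lemma is proved in Sections \ref{nonroots} and \ref{roots}, and Section \ref{remarks} comments on the outcome. Appendix \ref{appendix} lists the root systems and Dynkin diagrams.

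\section{Finite dimensional simple Lie superalgebras}\label{background}

\subsection{Roots}
The ground field is $\C$. Let $\fg$ be one of the simple contragredient Lie superalgebras $A(m,n)$, $B(m,n)$, $C(n)$, $D(m,n)$, $F(4)$, $G(3)$, $D(2,1;\alpha)$. As in \cite{Z}, we replace $A(n,n)$ by $\mathfrak{sl}_{n+1|n+1}$, and we take its roots to be those of $\mathfrak{gl}_{n+1|n+1}$.

Fix a Borel subalgebra, with Cartan subalgebra $\fh$, simple roots $\alpha_1,\dots,\alpha_r$, and sets $\Delta^+\subset\Delta$ of positive roots and of all roots. Let $Q=\bigoplus_i\Z\alpha_i$, with its invariant form $(\ ,\ )$. Write $\nu\ge\mu$ if $\nu-\mu$ has non-negative coefficients. For a non-isotropic root $\gamma$, put $\langle\nu,\gamma\rangle=2(\nu,\gamma)/(\gamma,\gamma)$.

We use the following standard facts \cite[\S 2.5, especially Proposition 2.5.5]{Kac1}. In type $A$ they are evident from matrix units.
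\begin{itemize}
\item[(R1)] The algebra $\fg$ is $Q$-graded, with $\fg_0=\fh$ and with one dimensional root spaces $\fg_\beta=\C e_\beta$. The element $[e_\beta,e_{-\beta}]$ is nonzero and acts on $\fg_\nu$ by $c_\beta(\beta,\nu)$, where $c_\beta\ne0$.
\item[(R2)] If $\beta$, $\gamma$ and $\beta+\gamma$ are roots, then $[e_\beta,e_\gamma]\neq0$.
\item[(R3)] Isotropic roots are odd. The double of a root is a root exactly when that root is odd and non-isotropic.
\end{itemize}
Thus each non-isotropic root $\gamma$ has an associated $\mathfrak{sl}_2$, with roots $\pm\gamma$ or $\pm2\gamma$.

\begin{lemma}\label{strings}
Let $\beta,\gamma\in\Delta$ with $\beta\ne\pm\gamma$.
\begin{itemize}
\item[(a)] Suppose $\beta+\gamma\notin\Delta$. Then $\beta-\gamma\in\Delta$ if and only if $(\beta,\gamma)\ne0$. If $\gamma$ is non-isotropic, then $\langle\beta,\gamma\rangle\ge0$.
\item[(b)] If $\gamma$ is isotropic, then $\beta+\gamma$ and $\beta-\gamma$ are not both roots. If also $(\beta,\gamma)=0$, neither is a root.
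\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $[e_\gamma,e_\beta]=0$, so $[e_\gamma,[e_{-\gamma},e_\beta]]=c_\gamma(\beta,\gamma)e_\beta$. By (R2), the left side is nonzero exactly when $\beta-\gamma\in\Delta$. The inequality holds because $e_\beta$ is a highest weight vector for the $\mathfrak{sl}_2$ of $\gamma$. The first claim of (b) follows from $(\ad e_\gamma)^2=0$ and (R2). The second then follows from (a), applied to $\gamma$ or to $-\gamma$.
\end{proof}

\subsection{Cartan matrices and Dynkin diagrams}
Normalise the form as in Appendix \ref{appendix}, and put $b_{ij}=(\alpha_i,\alpha_j)$. The Cartan matrix has entries $a_{ij}=2b_{ij}/b_{ii}$ if $b_{ii}\ne0$, and $a_{ij}=b_{ij}$ otherwise. This is the matrix of \cite{Z}, up to an immaterial rescaling of rows for $D(2,1;\alpha)$.

The node $i$ is white ($\bigcirc$) if $\alpha_i$ is even, grey ($\otimes$) if it is isotropic, and black ($\bullet$) otherwise. The symbol $\times$ stands for a white or grey node. Distinct nodes $i,j$ are joined by $n_{ij}=\max(|a_{ij}|,|a_{ji}|)$ lines. If $n_{ij}>1$ and $i$ is not grey, an arrow points to $i$ when $a_{ij}<-1$, and to $j$ otherwise. For $D(2,1;\alpha)$ one draws instead an edge labelled $b_{ij}$ whenever $b_{ij}\neq0$. A \emph{full sub-diagram} is a set of nodes with all the lines, arrows and labels between them.

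By Lemma \ref{strings}(a), $\alpha_i+\alpha_j$ is a root exactly when $i$ and $j$ are joined. If $i$ is not grey and $j\ne i$, the representation theory of $\mathfrak{sl}_2$ and $\mathfrak{osp}_{1|2}$ gives
\begin{equation}\label{rank2}
\alpha_j+n\alpha_i\in\Delta\iff 0\le n\le -a_{ij}.
\end{equation}
For a grey node $t$, set
\[
\Delta_t^+=\{\beta\in\Delta^+\mid(\beta,\alpha_t)=0,\ \beta\ne\alpha_t\}.
\]
Lemma \ref{strings}(b) shows that $\alpha_t+\beta\notin\Delta$ for all $\beta\in\Delta_t^+$.

\section{Presentations of Lie superalgebras}\label{presentations}

\subsection{An auxiliary Lie superalgebra}
Let $\tilde\fg$ be generated by $e_i,f_i,h_i$ ($1\le i\le r$), where $h_i$ is even and $e_i,f_i$ have the parity $p(i)$ of $\alpha_i$, with the relations
\begin{equation}\label{quadratic}
[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i.
\end{equation}
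It is $Q$-graded, and $\tilde\fg=\tilde\fn^-\oplus\fh\oplus\tilde\fn^+$, where $\tilde\fn^+$ and $\tilde\fn^-$ are generated by the $e_i$ and by the $f_i$ respectively (as in \cite[Theorem 1.2]{Kac3}). Let $\theta$ be the automorphism $e_i\mapsto f_i$, $f_i\mapsto(-1)^{p(i)}e_i$, $h_i\mapsto-h_i$.

The Chevalley generators of $\fg$ give a surjection $\tilde\fg\to\fg$ which is bijective on $\fh$. Denote its kernel by $\fr$. By (R1), every nonzero $Q$-graded ideal of $\fg$ meets $\fh$. Hence $\fr$ is the largest $Q$-graded ideal of $\tilde\fg$ with $\fr\cap\fh=0$, and in particular $\theta(\fr)=\fr$. We keep the names $e_i,f_i,h_i$ in all quotients of $\tilde\fg$.

\subsection{Serre elements}
The \emph{standard Serre elements} are
\[
(\ad e_i)^{1-a_{ij}}e_j\quad(i\ne j;\ a_{ii}\ne0\text{ or }a_{ij}=0),\qquad [e_t,e_t]\quad(a_{tt}=0).
\]
There is one \emph{higher order Serre element} for each full sub-diagram of the following kinds. The list and its numbering are those of \cite{Z}. Only (14) applies to the labelled diagrams of $D(2,1;\alpha)$.
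\begin{enumerate}\setlength{\itemsep}{3pt}
\item $\xn j\ed\gn t\ed\xn k$ with $b_{jt}b_{tk}<0$: \quad $[e_t,[e_j,[e_t,e_k]]]$.
\item $\xn j\ed\gn t\Rightarrow\wn k$: \quad $[e_t,[e_j,[e_t,e_k]]]$.
\item $\xn j\ed\gn t\Rightarrow\bn k$: \quad $[e_t,[e_j,[e_t,e_k]]]$.
\item $\gn j\ed\gn t\Leftarrow\wn k$: \quad $[[e_j,e_t],[[e_j,e_t],[e_t,e_k]]]$.
\item $\xn i\ed\wn j\ed\gn t\Leftarrow\wn k$: \quad $[[e_i,[e_j,e_t]],[[e_j,e_t],[e_t,e_k]]]$.
\item A triangle $\xn i,\gn t,\gn s$ with $n_{it}=n_{is}=1$, $n_{ts}=2$: \quad $[e_t,[e_s,e_i]]-[e_s,[e_t,e_i]]$.
\item $\wn1\Rrightarrow\gn2\Leftarrow\wn3\ed\wn4$: \quad $[E,[E,[e_2,[e_3,e_4]]]]$, where $E=[[e_1,e_2],[e_2,e_3]]$.
\item $\wn1\Rrightarrow\gn2\ed\wn3\Leftarrow\wn4$: \quad
$[[e_1,e_2],[[e_2,e_3],[e_3,e_4]]]-[[e_2,e_3],[[e_1,e_2],[e_3,e_4]]]$.
\item $\wn k\Rightarrow\gn t=\gn j$: \quad $[e_t,[e_j,[e_t,e_k]]]$.
\item A triangle $\gn i,\gn j,\gn k$ with $n_{ij}=1$, $n_{ik}=2$, $n_{jk}=3$: \quad $2[e_i,[e_k,e_j]]+3[e_j,[e_k,e_i]]$.
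\item $\gn1\ed\gn2\Lleftarrow\wn3$: \quad $(\ad[e_1,e_2])^3[e_2,e_3]$.
\item $\bn1\Leftarrow\gn2\Lleftarrow\wn3$: \quad $[[e_2,e_1],[e_3,[e_2,e_1]]]-[[e_2,e_3],[[e_1,e_1],e_2]]$.
\item A triangle $\wn1,\gn2,\gn3$ with $n_{12}=1$, $n_{13}=2$ (arrow to $1$), $n_{23}=3$:\\ $[e_2,[e_3,e_1]]-2[e_3,[e_2,e_1]]$.
\item A triangle $\gn1,\gn2,\gn3$ with labels $b_{12}=1$, $b_{13}=\alpha$, $b_{23}=-(1+\alpha)$:\\ $\alpha[e_1,[e_2,e_3]]+(1+\alpha)[e_2,[e_1,e_3]]$.
\end{enumerate}
Appendix \ref{appendix} records where each sub-diagram occurs.

\begin{definition}
Let $\fs\subset\tilde\fg$ be the ideal generated by the Serre elements and by their images under $\theta$, which are the same expressions in the $f_i$.
\end{definition}

Twelve of the higher order elements fall into two families.

\subsubsection{Elements attached to $\Delta_t^+$}\label{family1}
Put $u=[e_j,e_t]$ in (4) and (5), put $t=2$ in (7) and (11), and define
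\[
X=\begin{cases}
[e_j,[e_t,e_k]]&\text{in (1), (2), (3), (9)},\\
[u,[u,e_k]]&\text{in (4)},\\
[[e_i,u],[u,e_k]]&\text{in (5)},\\
[E,[E,[e_3,e_4]]]&\text{in (7)},\\
(\ad[e_1,e_2])^3e_3&\text{in (11)}.
\end{cases}
\]
Suppose that $[e_t,e_t]=0$, and in (5) also that $[e_t,e_i]=0$. Then $e_t$ commutes with every $[e_l,e_t]$, hence with $E$ in (7) and with $[e_i,u]$ in (5). So in all eight cases the Serre element equals $\pm[e_t,X]$.

At each occurrence in Appendix \ref{appendix}, the weight $\beta$ of $X$ and the weights of all the brackets inside $X$ are roots. So $X$ spans $\fg_\beta$ by (R2). Moreover $\beta\in\Delta_t^+$, because
\[
\begin{aligned}
b_{tk}&=-b_{tj}&&\text{in (1), (2), (3), (9)},\qquad& b_{tk}&=-2b_{tj}&&\text{in (4), (5)},\\
3b_{23}&=-2b_{21}&&\text{in (7)},& b_{23}&=-3b_{21}&&\text{in (11)}.
\end{aligned}
\]

\subsubsection{Elements attached to triangles}
Every triangle in a Dynkin diagram is of the kind (6), (10), (13) or (14). Take $(p,q,k)$ to be $(t,s,i)$, $(i,j,k)$, $(2,3,1)$ or $(1,2,3)$ respectively. Then $p$ and $q$ are grey, and the values of the form in Appendix \ref{appendix} show that the Serre element is a nonzero multiple of
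\begin{equation}\label{triangle}
T=b_{kp}[e_p,[e_q,e_k]]-b_{kq}[e_q,[e_p,e_k]].
\end{equation}

\begin{lemma}\label{s-in-r}
We have $\fs\subset\fr$.
\end{lemma}
\begin{proof}
Since $\theta(\fr)=\fr$, it suffices to show that the Serre elements vanish in $\fg$. The standard ones, and those of \S\ref{family1}, have weights which are not roots.

Let $S$ be one of the others, of weight $\mu$. Let $D_k$ be the multiple of $\ad f_k$ for which $[D_ke_k,x]=(\alpha_k,\nu)x$ for $x\in\fg_\nu$. If $\mu-\alpha_k$ is a root, then $D_k$ is injective on $\fg_\mu$ by (R2). So it is enough to check $D_kS=0$ for one such $k$.

\emph{Triangles.} Here $\mu-\alpha_k=\alpha_p+\alpha_q$ is a root. As $e_p$ and $e_q$ are odd,
\[
D_kT=\pm b_{kp}b_{kq}\big([e_p,e_q]-[e_q,e_p]\big)=0.
\]

\emph{Element} (8). This occurs in the base F5 of Table 1, where $\mu=\ep_1$ and $\mu-\alpha_2$ is a root. Write $P=[e_1,e_2]$, $U=[e_2,e_3]$, $V=[e_3,e_4]$, so that $S=[P,[U,V]]-[U,[P,V]]$. We have $D_2P=-3e_1$, $D_2U=-e_3$ and $D_2V=0$. Since $e_1$ commutes with $e_3$ and $e_4$,
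\[
D_2S=\big[e_1,\ -3[U,V]+[e_2,[e_3,V]]+[e_3,[e_2,V]]\big].
\]
Bracketing $[e_3,U]=0$ with $e_4$ gives $[e_3,[e_2,V]]=[U,V]$. The Jacobi identity then gives $[e_2,[e_3,V]]=2[U,V]$. Hence $D_2S=0$.

\emph{Element} (12). This occurs in the base G4, where $\mu=2\sigma+\lambda$ and $\mu-\alpha_1$ is a root. Write $P=[e_1,e_2]$, $U=[e_2,e_3]$ and $Z=[[e_1,e_1],e_2]=2[e_1,P]$, so that $S=[P,[e_3,P]]-[U,Z]$. We have $D_1P=2e_2$, $D_1U=0$ and $D_1Z=-4P$. Using $[e_2,P]=0$, we get
\[
D_1S=2[e_2,[e_3,P]]+2[P,[e_3,e_2]]-4[U,P]=(2+2-4)[U,P]=0.\qedhere
\]
\end{proof}

\subsection{Main theorem}
Fix $\mu\ge0$ in $Q$, of height at least $2$. Let $\fk$ be the ideal of $\tilde\fg$ generated by $R=\bigoplus_{\nu\not\ge\mu}\fr_\nu$, and put
\[
\hat\fg=\tilde\fg/\fk,\qquad K_\mu=\fr_\mu/\fk_\mu=\ker(\hat\fg_\mu\to\fg_\mu).
\]
The space $R$ is stable under $\fh$ and the $f_i$, so $\fk=U(\tilde\fn^+)R$. Therefore
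\begin{equation}\label{lower}
\fk_\mu=\sum_i[e_i,\fr_{\mu-\alpha_i}].
\end{equation}

The map $\hat\fg\to\fg$ is bijective in every weight $\nu\not\ge\mu$. We identify these weight spaces, so that any calculation below the weight $\mu$ may be done in $\fg$. In particular, $\hat\fg_\mu$ is spanned by the elements
\[
x_i=[e_i,e_{\mu-\alpha_i}],\qquad i\in I:=\{i\mid\mu-\alpha_i\in\Delta^+\}.
\]

The key lemma is the following. It is proved in Sections \ref{nonroots} and \ref{roots}.

\begin{lemma}\label{key}
The space $K_\mu$ is spanned by the images of the Serre elements of weight $\mu$.
\end{lemma}

\begin{theorem}[Zhang \cite{Z}]\label{main}
For every Borel subalgebra we have $\fs=\fr$. That is, $\fg$ is presented by the generators $e_i,f_i,h_i$, the relations \eqref{quadratic}, and the vanishing of the standard and higher order Serre elements in the $e_i$ and in the $f_i$.
\end{theorem}
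\begin{proof}
By Lemma \ref{s-in-r} and the symmetry $\theta$, we need only show $\fr_\mu\subset\fs$ for $\mu\ge0$. We use induction on the height of $\mu$. In heights $0$ and $1$ we have $\fr_\mu=0$. In larger heights, \eqref{lower} and the induction hypothesis give $\fk_\mu\subset\fs$. Lemma \ref{key} then gives $\fr_\mu\subset\fs$.
\end{proof}

\subsection{$\Z$-gradings}
For $\gamma\in\Delta^+$ and $\nu\in Q$, let $\deg_\gamma\nu$ be the sum of the coefficients in $\nu$ of those simple roots which do not occur in $\gamma$.

\begin{lemma}\label{dominance}
Suppose $K_\mu\ne0$. If $\gamma\in\Delta^+$ is non-isotropic and $\deg_\gamma\mu\ge2$, then $\langle\mu,\gamma\rangle\le0$.
\end{lemma}
\begin{proof}
Grade $\hat\fg=\bigoplus_d\hat\fg^{\,d}$ by $\deg_\gamma$. No weight of degree at most $1$ is $\ge\mu$, so $\hat\fg^{\,0}$ and $\hat\fg^{\,1}$ agree with the corresponding components of $\fg$. Thus $\hat\fg^{\,0}$ contains the $\mathfrak{sl}_2$ of $\gamma$, and $\hat\fg^{\,1}$ is finite dimensional. Each generator $e_i$ has degree $0$ or $1$, so $\hat\fg^{\,1}$ generates the part of positive degree. Hence $\hat\fg^{\,d}$ is finite dimensional for every $d>0$.

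Every $f_i$ annihilates $K_\mu$, since $[f_i,\fr_\mu]\subset R$. A nonzero element of $K_\mu$ is therefore a lowest weight vector in a finite dimensional module for the $\mathfrak{sl}_2$ of $\gamma$.
\end{proof}

\section{Proof of key lemma for weights which are not roots}\label{nonroots}

Let $\mu\notin\Delta$, so that $K_\mu=\hat\fg_\mu$. Fix $t\in I$ with $x_t\ne0$, and put $\beta=\mu-\alpha_t$. We show that $x_t=[e_t,e_\beta]$ is a multiple of a Serre element.

\subsection{Reduction to $\Delta_t^+$}
If $\beta=\alpha_t$, then $\alpha_t$ is odd and $2\alpha_t\notin\Delta$. So $t$ is grey, and $x_t$ is a multiple of the standard element $[e_t,e_t]$. Assume from now on that $\beta\ne\alpha_t$.

Suppose $t$ is not grey. Lemma \ref{strings}(a) gives $\langle\mu,\alpha_t\rangle\ge2$, so $\deg_{\alpha_t}\mu\le1$ by Lemma \ref{dominance}. Degree $0$ is impossible, as $[e_t,[e_t,e_t]]=0$. Thus $\mu=\alpha_j+n\alpha_t$, and $n=1-a_{tj}$ by \eqref{rank2}. So $x_t$ is a multiple of a standard element.

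Suppose $t$ is grey. Then $(\ad e_t)^2=0$ on $\hat\fg$, because $2\alpha_t\not\ge\mu$. If $(\beta,\alpha_t)\ne0$, then $e_\beta$ is a multiple of $[e_t,e_{\beta-\alpha_t}]$ by Lemma \ref{strings}(a) and (R2), and so $x_t=0$. Hence $\beta\in\Delta_t^+$. If $\beta=\beta'+\beta''$ with $\beta',\beta''\in\Delta_t^+$, then $e_t$ commutes with $e_{\beta'}$ and $e_{\beta''}$, and again $x_t=0$. Therefore
\[
\beta\text{ is an indecomposable element of }\Delta_t^+.
\]

If $\beta$ is a simple root $\alpha_j$, then $a_{tj}=0$ and we have the standard element $[e_t,e_j]$. We now list the indecomposable $\beta$ which are not simple. Each is either excluded by Lemma \ref{dominance}, or is the weight of an element $X$ of \S\ref{family1}. In the second case $x_t$ is a multiple of the Serre element $\pm[e_t,X]$, as required.

\subsection{Types $A$, $B$, $C$ and $D$}
We use the notation of \S\ref{classical}. When $\alpha_N=\cE_{N-1}+\cE_N$, the sign change of $\cE_N$ interchanges the last two nodes. So we may assume $\alpha_t=\cE_t-\cE_{t+1}$.

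The set $\Delta_t^+$ consists of the positive roots involving neither $\cE_t$ nor $\cE_{t+1}$. Its indecomposable elements are obtained by applying the rule for simple roots to the remaining $N-2$ vectors. Those which are not simple roots of $\fg$ are as follows, whenever the indices make sense.
\begin{itemize}
\item $\beta=\cE_{t-1}-\cE_{t+2}$. This gives (1) on the nodes $t-1,t,t+1$.
\item $\beta=\cE_{N-3}+\cE_N$, where $t=N-2$ and $\alpha_N=\cE_{N-1}+\cE_N$. This gives (1) on the nodes $N-3,N-2,N$.
\item $\beta=\cE_{N-2}$, where $t=N-1$ in type $B$. This gives (2) or (3).
\item $\beta=2\cE_{N-2}$ or $\cE_{N-3}+\cE_{N-2}$, according as $\cE_{N-2}$ is of type $\delta$ or $\ep$, where $t=N-1$ in type $D$. If $\alpha_N=2\cE_N$, these give (4) and (5) respectively. Otherwise $\gamma=2\cE_{N-1}=\alpha_{N-1}+\alpha_N$ is a root with $\langle\mu,\gamma\rangle=1$. Since $\alpha_{N-2}$ occurs twice in $\mu$, Lemma \ref{dominance} excludes this case.
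\end{itemize}

\subsection{Exceptional types}
We use the notation of \S\ref{exceptional}. In $D(2,1;\alpha)$ the set $\Delta_t^+$ is empty. In $G(3)$ it consists of the positive long root of $G_2$ orthogonal to $\alpha_t$. In $F(4)$, if $\alpha_t=\sr{s_0}{s_1}{s_2}{s_3}$, it consists of the three positive roots of the form $s_i\ep_i-s_j\ep_j$, two of which are indecomposable.

Running through the grey nodes of Table 1, we obtain the list below. A string of digits gives the coefficients of $\alpha_1,\alpha_2,\dots$. The last column gives either the Serre element, or a root $\gamma$ with $\langle\mu,\gamma\rangle>0$ and $\deg_\gamma\mu\ge2$.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|l|l}
base&$t$&\multicolumn{1}{c|}{$\beta$}&outcome\\ \hline
F2&$2$&$\ep_2+\ep_3=2210$&(4)\\
F3&$2$&$\ep_1-\ep_3=1110$&(9)\\
F3&$2,3$&$\ep_2+\ep_3=0112$&$\gamma=\ep_3=0001$\\
F4&$2$&$\ep_1-\ep_3=1110$&(9)\\
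F4&$2$&$\ep_2+\ep_3=1202$&(4)\\
F4&$3,4$&$\ep_1+\ep_3=1312$&$\gamma=\delta=0011$\\
F5&$2$&$\ep_1+\ep_3=1231$&$\gamma=\ep_3=0010$\\
F6&$2$&$\ep_1+\ep_3=2431$&(7)\\ \hline
G2&$2$&$3\sigma+\lambda=331$&(11)\\
G3&$2$&$3\sigma+\lambda=311$&$\gamma=\sigma=100$\\
G3&$3$&$3\sigma+2\lambda=322$&$\gamma=\delta=101$\\
G4&$2$&$3\sigma+2\lambda=332$&$\gamma=\sigma=110$
\end{tabular}
\end{center}
This proves Lemma \ref{key} for $\mu\notin\Delta$.

\section{Proof of key lemma for roots}\label{roots}

Let $\mu\in\Delta^+$. Now $K_\mu$ has codimension one in $\hat\fg_\mu$, and it contains the Serre elements of weight $\mu$. So it suffices to show that $\hat\fg_\mu$ has dimension at most one modulo these elements. We may assume $K_\mu\ne0$.

\subsection{Reduction to root strings}\label{reduction}
If $\deg_{\alpha_i}\mu\le1$ for some $i$, then already $\dim\tilde\fg_\mu\le1$, contrary to our assumption. Hence $\mu$ has height at least $3$, and Lemma \ref{dominance} gives
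\begin{equation}\label{antidominant}
\langle\mu,\alpha_i\rangle\le0\quad\text{for every node $i$ which is not grey.}
\end{equation}

Suppose $\mu=\alpha_p+\alpha_q+\alpha_k$ for a triangle $p,q,k$. Then $\hat\fg_\mu$ is spanned by the two brackets in \eqref{triangle}, and $T$ is a non-trivial combination of them. This settles the case, and \emph{we exclude such $\mu$ from now on}.

Let $i,j\in I$ be distinct, and put $\nu=\mu-\alpha_i-\alpha_j$. In $\fg$, (R2) gives
\[
0\ne[f_j,[e_i,e_{\mu-\alpha_i}]]=\pm[e_i,[f_j,e_{\mu-\alpha_i}]],
\]
so $\nu$ is a positive root. Thus $x_i$ and $x_j$ are nonzero multiples of $[e_i,[e_j,e_\nu]]$ and $[e_j,[e_i,e_\nu]]$. They are proportional if $i$ and $j$ are not joined. As $\dim\hat\fg_\mu\ge2$, we conclude that
\begin{equation}\label{joined}
I\text{ contains two joined nodes }i,j.
\end{equation}

We claim that these two nodes are not both grey. Suppose they are. Then $\gamma=\alpha_i+\alpha_j$ is an even root. By Lemma \ref{strings}(b), neither $\mu+\alpha_i$ nor $\mu+\alpha_j$ is a root. So $[e_\gamma,e_\mu]=0$ in $\fg$, and $\mu+\gamma\notin\Delta$. Since $\mu-\gamma=\nu$ is a root, Lemma \ref{strings}(a) gives $\langle\mu,\gamma\rangle>0$. Hence $\deg_\gamma\nu=\deg_\gamma\mu\le1$ by Lemma \ref{dominance}.

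It follows that $e_\nu$ is a multiple of $\ad e_{i_1}\cdots\ad e_{i_n}(e_k)$ for some $k$, with $i_1,\dots,i_n\in\{i,j\}$. Now $\nu+\alpha_i$ and $\nu+\alpha_j$ are roots, so neither $\nu-\alpha_i$ nor $\nu-\alpha_j$ is a root or zero. Therefore $n=0$, and $\nu=\alpha_k$ for a third node $k$ joined to both $i$ and $j$. This is the excluded case of a triangle, and the claim follows.

So some $i\in I$ is not grey. By \eqref{antidominant} and Lemma \ref{strings}(a),
\begin{equation}\label{interior}
\mu-\alpha_i,\ \mu,\ \mu+\alpha_i\in\Delta\qquad\text{and}\qquad\langle\mu,\alpha_i\rangle\le0.
\end{equation}
There are few such root strings. There are none in type $A$ or in $D(2,1;\alpha)$.

\subsection{Types $B$, $C$ and $D$}
Here \eqref{interior} has two kinds of solution.

The first is $\alpha_i=\cE_N$, $\mu=\cE_a$ in type $B$. Then $I=\{a,N\}$, so \eqref{joined} forces $a=N-1$. But then $\mu$ has height $2$, which has been excluded.

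The second is $\alpha_i=\cE_i-\cE_{i+1}$, $\mu=\cE_i+\cE_{i+1}$, with $\cE_i$ and $\cE_{i+1}$ both of type $\delta$. Let $\Omega$ consist of the vectors $\pm\cE_c$ with $c>i+1$, together with $0$ in type $B$. It is not empty, since otherwise $\mu=\alpha_i+\alpha_N$. Put
\[
y_\tau=[e_{\cE_i-\tau},\,e_{\cE_{i+1}+\tau}]\in\hat\fg_\mu,\qquad\tau\in\Omega.
\]
The only other way to write $\mu$ as a sum of two positive roots is $\alpha_i+2\cE_{i+1}$. The corresponding bracket is a multiple of $[e_i,[e_{\cE_{i+1}-\tau},e_{\cE_{i+1}+\tau}]]$, which lies in $\C y_\tau+\C y_{-\tau}$. So the $y_\tau$ span $\hat\fg_\mu$.

If $\tau,\tau'\in\Omega$ and $\tau-\tau'\in\Delta^+$, apply the Jacobi identity to $e_{\cE_i-\tau}$, $e_{\tau-\tau'}$ and $e_{\cE_{i+1}+\tau'}$. The first and last of these commute, so $\C y_\tau=\C y_{\tau'}$. Two distinct elements of $\Omega$ differ by a root unless they are $\pm\cE_c$ with $\cE_c$ of type $\ep$, and any third element of $\Omega$ links such a pair. Hence $\dim\hat\fg_\mu\le1$, unless $\Omega=\{\pm\cE_N\}$ with $\cE_N$ of type $\ep$. In that case $\mu=\alpha_{N-2}+\alpha_{N-1}+\alpha_N$ comes from a triangle.

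\subsection{Types $F(4)$ and $G(3)$}
The solutions of \eqref{interior} are the following.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|l}
base&$\alpha_i$&\multicolumn{1}{c}{$\mu$}\\ \hline
F1&$\ep_3$&$\ep_2=0110$,\quad $\ep_1=0111$\\
F3&$\ep_3$&$\ep_2=0111$,\quad $\ep_1=1111$\\
F5&$\ep_3$&$\ep_2=0011$,\quad $\ep_1=1221$\\ \hline
G1&$\sigma$&$\sigma+\lambda=011$,\quad $\delta=121$\\
G3&$\sigma$&$\sigma+\lambda=111$,\quad $\delta=101$\\
G4&$\delta$&$\sigma=110$,\quad $\sigma+\lambda=111$,\quad $2\sigma+\lambda=221$
\end{tabular}
\end{center}
Discard the roots of height $2$, and the triangles ($\ep_2$ in F3 and $\sigma+\lambda$ in G3). Condition \eqref{antidominant} fails for $\ep_1$ in F1 and F3, at the simple root $\ep_1-\ep_2$. It also fails for $\sigma+\lambda$ in G4, at the simple root $\lambda$.

Three cases remain. In each of them $I$ consists of the node $2$ and one other node. We compute modulo $\C x_2=[e_2,\hat\fg_{\mu-\alpha_2}]$, and show that the other $x_l$ is a multiple of a Serre element. The symbols $P,U,V,Z$ are as in the proof of Lemma \ref{s-in-r}.

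\subsubsection{The root $121$ in {\rm G1}}
Here $I=\{1,2\}$, and $x_1$ is a multiple of $[e_1,(\ad e_2)^2e_3]$. Since $\ad e_2$ is an even derivation, this element is congruent to $[(\ad e_2)^2e_1,e_3]$, which vanishes because $a_{21}=-1$.

\subsubsection{The root $1221$ in {\rm F5}}
Here $I=\{2,3\}$. Expanding the outer brackets with $P$ and $U$ by the Jacobi identity, we find that the element (8) satisfies
\[
[P,[U,V]]-[U,[P,V]]\equiv[e_3,[e_2,[P,V]]].
\]
The weights of $[P,V]$ and $[e_2,[P,V]]$ are the roots $\sr+++-$ and $\ep_1-\ep_3$. So the right side is a nonzero multiple of $x_3$.

\subsubsection{The root $221$ in {\rm G4}}
Here $I=\{1,2\}$. In the same way, the element (12) satisfies
\[
[P,[e_3,P]]-[U,Z]\equiv[e_1,[e_2,[e_3,P]]].
\]
The weights of $[e_3,P]$ and $[e_2,[e_3,P]]$ are the roots $\sigma+\lambda$ and $-\delta+2\sigma+\lambda$. So the right side is a nonzero multiple of $x_1$.

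\medskip
This completes the proof of Lemma \ref{key}, and hence of Theorem \ref{main}.

\section{Remarks on the relations}\label{remarks}

The proof allows Theorem \ref{main} to be restated with few diagrams. Besides \eqref{quadratic} and the standard Serre relations, it suffices to impose the following relations and their images under $\theta$:
\begin{itemize}
\item $[e_t,e_\beta]=0$ for each grey node $t$ and each indecomposable $\beta\in\Delta_t^+$, where $e_\beta$ is written as any bracket of generators that is nonzero in $\fg$;
\item $T=0$ for each triangle;
\item the relation (8) in one base of $F(4)$, and the relation (12) in one base of $G(3)$.
\end{itemize}

For an ordinary simple Lie algebra, Lemma \ref{dominance} does all the work. Every nonzero $\mu\ge0$ then has $\langle\mu,\alpha_i\rangle>0$ for some $i$. So $K_\mu\neq0$ forces $\mu=\alpha_j+n\alpha_i$, and the standard Serre relations suffice.

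\appendix
\section{Root systems and Dynkin diagrams}\label{appendix}

Up to automorphisms of $\fg$, the following are all the systems of simple roots; see \cite[\S2.5]{Kac1} and \cite{FSS}.

\subsection{The classical series}\label{classical}
Let $\cE_1,\dots,\cE_N$ be mutually orthogonal vectors. Each is either of \emph{type $\ep$}, with $(\cE_a,\cE_a)=1$, or of \emph{type $\delta$}, with $(\cE_a,\cE_a)=-1$. The two types may come in any order. We speak of type $A$ for $\mathfrak{sl}_{m|n}$, type $B$ for $\mathfrak{osp}_{2m+1|2n}$, and type $D$ for $\mathfrak{osp}_{2m|2n}$. Thus type $D$ includes the series $C$.

The positive roots are:
\begin{itemize}
\item $\cE_a-\cE_c$ for $a<c$, in all types;
\item $\cE_a+\cE_c$ for $a<c$, and $2\cE_a$ for $\cE_a$ of type $\delta$, in types $B$ and $D$;
\item $\cE_a$, in type $B$.
\end{itemize}
The simple roots $\alpha_a=\cE_a-\cE_{a+1}$ ($a<N$) form a chain with single lines. The node $a$ is grey if $\cE_a$ and $\cE_{a+1}$ have different types, and white otherwise. In types $B$ and $D$ there is one more simple root.
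\begin{itemize}
\item In type $B$, $\alpha_N=\cE_N$. A double line points from $N-1$ to $N$. The sub-diagrams (2) and (3) occur only here.
\item In type $D$ with $\cE_N$ of type $\delta$, $\alpha_N=2\cE_N$. A double line points from $N$ to $N-1$. The sub-diagrams (4) and (5) occur only here.
\item In type $D$ with $\cE_N$ of type $\ep$, $\alpha_N=\cE_{N-1}+\cE_N$. A single line joins $N$ to $N-2$. If $\cE_{N-1}$ is of type $\delta$, then $N-1$ and $N$ are grey and joined by a double line. This gives the only triangle, which is of the kind (6), with $b_{N-2,N-1}=b_{N-2,N}$.
\end{itemize}
The sub-diagram (1) occurs on $t-1,t,t+1$ for each grey $t$ with $2\le t\le N-2$. In the third case it also occurs on $N-3,N-2,N$ when $N-2$ is grey. The sub-diagrams (7)--(14) do not occur.

\subsection{The exceptional Lie superalgebras}\label{exceptional}

\subsubsection*{$F(4)$}
The vectors $\delta,\ep_1,\ep_2,\ep_3$ are orthogonal, with $(\delta,\delta)=-6$ and $(\ep_i,\ep_i)=2$. The even positive roots are $\delta$, $\ep_i$ and $\ep_i\pm\ep_j$ ($i<j$). The odd roots are
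\[
\sr{s_0}{s_1}{s_2}{s_3}=\tfrac12(s_0\delta+s_1\ep_1+s_2\ep_2+s_3\ep_3),\qquad s_i=\pm.
\]

\subsubsection*{$G(3)$}
Let $\sigma$ and $\lambda$ be the short and long simple roots of $G_2$, with $(\sigma,\sigma)=2$, $(\lambda,\lambda)=6$ and $(\sigma,\lambda)=-3$. Let $\delta$ be orthogonal to both, with $(\delta,\delta)=-2$. The even positive roots are $2\delta$, the short roots $\sigma$, $\sigma+\lambda$, $2\sigma+\lambda$, and the long roots $3\sigma+2\lambda$, $3\sigma+\lambda$, $\lambda$. These long roots are orthogonal to the three short ones, in the order given. The odd roots are $\pm\delta$, and $\pm\delta\pm s$ with $s$ short.

Table 1 gives the bases of these two algebras, the nonzero $b_{ij}$ with $i<j$, and all occurrences of the sub-diagrams (1)--(14).

\medskip
\begin{center}
{\bf Table 1. Bases of $F(4)$ and $G(3)$}

\smallskip
\footnotesize
\renewcommand{\arraystretch}{1.25}
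\begin{tabular}{c|l|l|l}
&$\alpha_1,\alpha_2,\dots$&nonzero $b_{ij}$&sub-diagrams\\ \hline
F1&$\sr+---,\ \ep_3,\ \ep_2-\ep_3,\ \ep_1-\ep_2$&$b_{12}=-1,\ b_{23}=b_{34}=-2$&none\\
F2&$\sr-+++,\ \sr+--+,\ \ep_2-\ep_3,\ \ep_1-\ep_2$&$b_{12}=1,\ b_{23}=b_{34}=-2$&(4) on $1,2,3$\\
F3&$\ep_1-\ep_2,\ \sr+-+-,\ \sr-++-,\ \ep_3$&$b_{12}=-2,\ b_{23}=2,$&(9) on $1,2,3$\\
&&$b_{24}=b_{34}=-1$&(6) on $4,2,3$\\
F4&$\ep_2-\ep_3,\ \sr-+-+,\ \sr++--,\ \sr+-++$&$b_{12}=-2,\ b_{23}=2,$&(9) on $1,2,3$\\
&&$b_{24}=1,\ b_{34}=-3$&(4) on $4,2,1$\\
&&&(10) on $2,4,3$\\
F5&$\delta,\ \sr-+--,\ \ep_3,\ \ep_2-\ep_3$&$b_{12}=3,\ b_{23}=-1,\ b_{34}=-2$&(8)\\
F6&$\delta,\ \sr--++,\ \ep_1-\ep_2,\ \ep_2-\ep_3$&$b_{12}=3,\ b_{23}=b_{34}=-2$&(7)\\ \hline
G1&$\delta-2\sigma-\lambda,\ \sigma,\ \lambda$&$b_{12}=-1,\ b_{23}=-3$&none\\
G2&$-\delta+2\sigma+\lambda,\ \delta-\sigma-\lambda,\ \lambda$&$b_{12}=1,\ b_{23}=-3$&(11)\\
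G3&$\sigma,\ -\delta+\sigma+\lambda,\ \delta-\sigma$&$b_{12}=-1,\ b_{13}=-2,\ b_{23}=3$&(13)\\
G4&$\delta,\ -\delta+\sigma,\ \lambda$&$b_{12}=2,\ b_{23}=-3$&(12)
\end{tabular}
\end{center}
\medskip

\subsubsection*{$D(2,1;\alpha)$, $\alpha\ne0,-1$}
The vectors $\ep_1,\ep_2,\delta$ are orthogonal, with squares $\frac12$, $\frac\alpha2$ and $-\frac{1+\alpha}2$. The even roots are $\pm2\ep_1$, $\pm2\ep_2$, $\pm2\delta$, and the odd roots are $\pm\delta\pm\ep_1\pm\ep_2$. Three of the four bases have one grey node joined to two white nodes, and carry no higher order element. The fourth is
\[
-\delta+\ep_1+\ep_2,\qquad \delta+\ep_1-\ep_2,\qquad \delta-\ep_1+\ep_2,
\]
which is the triangle (14).

\end{document}
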